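\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm}
\usepackage{ytableau}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\pagestyle{plain}

\title{Particle Jumps and the Prism Formula for Alternating Sign Matrix Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A.~Weigandt expressed the multidegree of an alternating sign matrix variety as a generating series for prism tableaux. We give a short proof of this formula. A pipe dream drives a system of particles on a line, and the rows in which the particles jump form a reverse semistandard tableau. The prism tableau which corresponds to the pipe dream is read directly from these tableaux.
\end{abstract}

\tableofcontents

\section{Introduction}

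Let ${\sf ASM}(n)$ denote the set of $n\times n$ {\bf alternating sign matrices} (ASMs). These are the integer matrices whose rows and columns have all initial partial sums in $\{0,1\}$ and total sum $1$. The {\bf corner sum} $r_A(i,j)$ adds up the entries of $A$ lying in its first $i$ rows and first $j$ columns. Setting
\[A\leq B \quad\text{if and only if}\quad r_A(i,j)\geq r_B(i,j)\text{ for all } i,j\]
makes ${\sf ASM}(n)$ a lattice \cite{LS96}. We regard $w\in\mathcal S_n$ as the ASM with ones in the positions $(i,w(i))$. Write $\ell(w)$ for its length and $\mathfrak S_w$ for its Schubert polynomial \cite{LS82}. Among the permutations $w\in \mathcal S_n$ with $w\geq A$, the shortest ones form the set ${\tt MinPerm}(A)$.

Throughout, $\boldsymbol\lambda=(\lambda^{(1)},\ldots,\lambda^{(k)})$ is a tuple of partitions and $\mathbf d=(d_1,\ldots,d_k)$ is a tuple of positive integers. We assume that each $\lambda^{(c)}$ has at most $d_c$ nonzero parts, and we take any $n$ with $n\geq d_c+\lambda^{(c)}_1$ for all $c$. These data determine a matrix $A_{\boldsymbol\lambda,\mathbf d}\in{\sf ASM}(n)$ and a set ${\tt Prism}(\boldsymbol\lambda,\mathbf d)$ of \emph{minimal prism tableaux} without \emph{unstable triples}. Section~\ref{section:prism} recalls the definitions. The {\bf ASM polynomial} is
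\[\mathfrak A_{\boldsymbol\lambda,\mathbf d}=\sum_{\mathcal T\in{\tt Prism}(\boldsymbol\lambda,\mathbf d)}{\tt wt}(\mathcal T).\]
A.~Weigandt and A.~Yong introduced prism tableaux as a model for Schubert polynomials \cite{WY}. We give a new proof of the following extension of their rule.

\begin{theorem}[{\cite[Theorem~1.1]{W}}]
\label{theorem:schubertsum}
$\displaystyle \mathfrak A_{\boldsymbol\lambda,\mathbf d}=\sum_{w\in{\tt MinPerm}(A_{\boldsymbol\lambda,\mathbf d})}\mathfrak S_w$.
\end{theorem}

Now let $\Bbbk$ be an algebraically closed field, and let $M_{[i],[j]}$ be the northwest $i\times j$ corner of a matrix $M$. The {\bf ASM variety} of $A\in{\sf ASM}(n)$ is
\[X_A=\{M\in\Bbbk^{n\times n}:{\rm rank}(M_{[i],[j]})\leq r_A(i,j)\text{ for all } i,j\}.\]
It is preserved by the torus which scales the rows, so it has a \emph{multidegree} $\mathcal C(X_A;\mathbf x)\in\mathbb Z[x_1,\ldots,x_n]$. We also reprove the main theorem of \cite{W}.

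\begin{theorem}[{\cite[Theorem~1.2]{W}}]
\label{theorem:main}
$\mathcal C(X_{A_{\boldsymbol\lambda,\mathbf d}};\mathbf x)=\mathfrak A_{\boldsymbol\lambda,\mathbf d}$.
\end{theorem}

The proof in \cite{W} sends prism tableaux to faces of a union of subword complexes. It relies on the description of these complexes by Demazure products \cite{KM04} and on a bijection between tableaux and Grassmannian pipe dreams \cite{KMY}. The fiber over each facet is shown to be a lattice, whose maximum is the only member with no unstable triples. Passing to Theorem~\ref{theorem:main} then takes Borel orbits of partial permutations, their completions to larger permutations, and the subword property of the Bruhat order.

Our proof needs none of these tools, because we write the required tableau down. A plus diagram moves $d$ particles along a line, and we record the row in which each jump takes place. The resulting table satisfies a one line recursion (Lemma~\ref{lemma:recursion}). This recursion decides both when the diagram contains a tableau of a given shape and which tableau avoids unstable triples. On the geometric side, one explicit formula replaces the theory of partial permutations (Lemma~\ref{lemma:union}). We quote only the pipe dream formula (Theorem~\ref{theorem:pipes}), the basic facts about a single matrix Schubert variety (Theorem~\ref{theorem:matrixschubert}), and the additivity of multidegrees. All three are also inputs to \cite{W}.

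The map from prism tableaux to plus diagrams is that of \cite{WY,W}. The idea that the distinguished tableau is the largest in its fiber, and is reached by increasing one label at a time, also comes from those papers. Our particle system is a standard one. It underlies the zero-one principle for sorting networks \cite[Section~5.3.4]{Knuth}. It was applied to random pipe dreams by A.~H.~Morales--G.~Panova--L.~Petrov--D.~Yeliussizov \cite{MPPY} and by C.~Defant \cite{Defant}. Lemma~\ref{lemma:recursion} is a deterministic form of the familiar recursion for jump times in the exclusion process; see \cite[Section~2.2]{MaSc}. For a different direct link between pipe dreams and rank conditions, see the work of N.~Jia and E.~Miller \cite{JM}. What we add is the observation that the jump times are the labels of the prism tableau.

\section{Grassmannian permutations and prism tableaux}
\label{section:prism}

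\subsection{Grassmannian permutations}

Put $[n]=\{1,\ldots,n\}$. Let $\lambda=(\lambda_1,\ldots,\lambda_d)$ be a partition, padded with zeros, such that $d+\lambda_1\leq n$. The {\bf Grassmannian permutation} $u=[\lambda,d]_g\in\mathcal S_n$ is given by
\[u(a)=a+\lambda_{d-a+1}\text{ for } a\in[d]\quad\text{and}\quad u(d+1)<\cdots<u(n).\]
By definition, $A_{\boldsymbol\lambda,\mathbf d}$ is the least upper bound in ${\sf ASM}(n)$ of the permutations $[\lambda^{(c)},d_c]_g$ for $c\in[k]$. The next lemma is a well known case of the tableau criterion for the Bruhat order.

\begin{lemma}
\label{lemma:grass}
Let $w\in\mathcal S_n$, and sort $w(1),\ldots,w(d)$ as $w_1<\cdots<w_d$. Then $w\geq[\lambda,d]_g$ if and only if $w_a-a\geq\lambda_{d-a+1}$ for all $a\in[d]$.
\end{lemma}
\begin{proof}
Put $u=[\lambda,d]_g$. The stated inequalities say that $r_w(d,j)\leq r_u(d,j)$ for all $j$, so they are necessary. Every permutation $w$ satisfies
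\[r_w(i,j)\leq\begin{cases}\min\{i,\ r_w(d,j)\}&\text{if } i\leq d,\\ \min\{j,\ r_w(d,j)+i-d\}&\text{if } i\geq d.\end{cases}\]
For $u$ these bounds are equalities, since $u$ increases on $[d]$ and on $[n]\setminus[d]$. So the inequalities are also sufficient.
\end{proof}

\subsection{Prism tableaux}

We use matrix coordinates, and say that the cell $(i,j)$ lies on {\bf antidiagonal} $i+j-1$. The {\bf reading order} on cells runs through the rows from bottom to top, and through each row from left to right.

Draw $\lambda$ as the set of boxes $(a,b)$ with $a\in[d]$ and $1\leq b\leq\lambda_{d-a+1}$. The set ${\tt RSSYT}(\lambda,d)$ of {\bf reverse semistandard tableaux} consists of the maps $T:\lambda\to[d]$ such that, for each $(a,b)\in\lambda$,
\begin{equation}
\label{eqn:tableau}
T(a,b)\leq T(a,b-1)\text{ if } b>1\quad\text{and}\quad T(a,b)<T(a+1,b)\text{ if } a<d.
\end{equation}

A {\bf prism tableau} is a tuple $\mathcal T=(T^{(1)},\ldots,T^{(k)})$ with $T^{(c)}\in{\tt RSSYT}(\lambda^{(c)},d_c)$, all drawn in the same grid. A label $p$ of $T^{(c)}$ has {\bf color} $c$ and is written $p_c$. The {\bf weight} of $\mathcal T$ is ${\tt wt}(\mathcal T)=\prod_i x_i^{n_i}$, where $n_i$ counts the antidiagonals on which $i$ occurs in at least one color. Call $\mathcal T$ {\bf minimal} if no prism tableau for $(\boldsymbol\lambda,\mathbf d)$ has a weight of smaller degree.

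An {\bf unstable triple} consists of three labels $p_c,p_e,q_f$ on one antidiagonal, with $p<q$, such that $\mathcal T$ remains a prism tableau when $p_c$ is changed to $q_c$. Finally, ${\tt Prism}(\boldsymbol\lambda,\mathbf d)$ is the set of minimal prism tableaux in which no unstable triple occurs.

\section{Particle jumps and prism tableaux}

\subsection{Plus diagrams}

A {\bf plus diagram} is a set $P$ of cells, called pluses, on antidiagonals $1,\ldots,n-1$. Its weight is ${\tt wt}(P)=\prod_{(i,j)\in P}x_i$.

Given $T\in{\tt RSSYT}(\lambda,d)$, slide each box along its antidiagonal to the row named by its label:
\[P_T=\{(T(a,b),\,a+b-T(a,b)):(a,b)\in\lambda\}.\]
This is a plus diagram, because $a+b\leq n$ and (\ref{eqn:tableau}) gives $T(a,b)\leq a$. For a prism tableau put $P_{\mathcal T}=\bigcup_c P_{T^{(c)}}$. Then $P_{\mathcal T}$ has a plus in row $i$ of an antidiagonal exactly when $i$ occurs on that antidiagonal of $\mathcal T$. Hence ${\tt wt}(P_{\mathcal T})={\tt wt}(\mathcal T)$.

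A plus diagram $P$ also determines a permutation. Start with the word $1\,2\cdots n$ and go through $P$ in reading order. A plus on antidiagonal $m$ swaps the letters in positions $m$ and $m+1$ if they are in increasing order, and otherwise does nothing. Let $w_P(a)$ be the final position of the letter $a$. (This $w_P$ is the Demazure product of $P$, but we use only the description just given.) Each swap creates exactly one inversion, so
\begin{equation}
\label{eqn:length}
\ell(w_P)\leq|P|.
\end{equation}
Equality holds when every plus makes a swap. Equivalently, if $m_1,\ldots,m_t$ are the antidiagonals of the pluses in reading order, then $s_{m_t}\cdots s_{m_1}$ is a reduced expression for $w_P$. Thus
\[{\tt RP}(w)=\{P:w_P=w\text{ and }|P|=\ell(w)\}\]
is the usual set of {\bf reduced pipe dreams} for $w$.

\begin{theorem}[\cite{BJS,BB,FK}]
\label{theorem:pipes}
For $w\in\mathcal S_n$, we have $\mathfrak S_w=\sum_{P\in{\tt RP}(w)}{\tt wt}(P)$. In particular, ${\tt RP}(w)$ is nonempty.
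\end{theorem}

\subsection{The jump table}

Fix a plus diagram $P$ and $d\in[n]$. In the procedure above, regard the positions holding $1,\ldots,d$ as occupied by identical {\bf particles}, and all other positions as vacant. A plus on antidiagonal $m$ makes a particle jump from $m$ to $m+1$ if $m$ is occupied and $m+1$ is vacant. In all other cases, the set of occupied positions does not change.

Number the particles $1,\ldots,d$ from left to right; they never pass one another. Particle $a$ starts in position $a$, so its $b$th jump is caused by a plus on antidiagonal $a+b-1$. This is the antidiagonal of the box $(a,b)$. Define the {\bf jump table} $G=G_{P,d}$ by letting $G(a,b)$ be the row of that plus, with $G(a,b)=0$ if particle $a$ jumps fewer than $b$ times. The particles finish in the positions $w_P(1),\ldots,w_P(d)$, in sorted order. So Lemma~\ref{lemma:grass} says that
\begin{equation}
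\label{eqn:positive}
w_P\geq[\lambda,d]_g\quad\text{if and only if}\quad G(a,b)>0\text{ for all }(a,b)\in\lambda.
\end{equation}

\begin{lemma}
\label{lemma:recursion}
Set $G(a,0)=G(d+1,b)=\infty$ and $\max\emptyset=0$. For $a\in[d]$ and $b\geq1$,
\begin{equation}
\label{eqn:recursion}
G(a,b)=\max\{i:(i,a+b-i)\in P,\ i\leq G(a,b-1),\ i<G(a+1,b)\}.
\end{equation}
\end{lemma}
\begin{proof}
Put $m=a+b-1$. Particle $a$ becomes ready to jump from $m$ to $m+1$ once two things have happened. It must have made its $(b-1)$st jump (if $b>1$), and particle $a+1$ must have made its $b$th jump (if $a<d$). If either never happens, both sides of (\ref{eqn:recursion}) are $0$. Otherwise, particle $a$ jumps at the next plus on antidiagonal $m$, if there is one.

The two earlier jumps take place on antidiagonals $m-1$ and $m+1$, respectively. So a plus in row $i$ of antidiagonal $m$ is read after them exactly when $i\leq G(a,b-1)$ and $i<G(a+1,b)$. The first such plus to be read is the one with the largest $i$.
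\end{proof}

In particular, $G(a,b)\leq G(d,1)\leq d$ for all $a\in[d]$ and $b\geq 1$.

Say $T\in{\tt RSSYT}(\lambda,d)$ is {\bf supported} on $P$ if $P_T\subseteq P$. A {\bf raise} of such a tableau increases one label and produces another element of ${\tt RSSYT}(\lambda,d)$ supported on $P$.

\begin{proposition}
\label{prop:greedy}
\begin{enumerate}
\item Some $T\in{\tt RSSYT}(\lambda,d)$ is supported on $P$ if and only if $w_P\geq[\lambda,d]_g$.
\item In that case, exactly one such tableau has no raise, namely the restriction $G|_\lambda$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $w_P\geq[\lambda,d]_g$, then $G$ is positive on $\lambda$ by (\ref{eqn:positive}). By (\ref{eqn:recursion}), $G|_\lambda$ is then a tableau supported on $P$.

Now let $T$ be any tableau supported on $P$. Suppose $T\neq G|_\lambda$, and let $(a,b)$ be the first box in reading order at which they differ. They agree to the left of this box and below it, so $T(a,b)$ belongs to the set in (\ref{eqn:recursion}). Hence $T(a,b)<G(a,b)$. Change this label to $G(a,b)$. By (\ref{eqn:recursion}), the new label gives a plus of $P$ and satisfies (\ref{eqn:tableau}) with its left and lower neighbors. It satisfies (\ref{eqn:tableau}) with its right and upper neighbors because it has grown. So the change is a raise.

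Repeating this step turns $T$ into $G|_\lambda$. Therefore $T\leq G|_\lambda$ entrywise, for every $T$ supported on $P$. It follows that $G$ is positive on $\lambda$, so $w_P\geq[\lambda,d]_g$ by (\ref{eqn:positive}). It also follows that $G|_\lambda$ has no raise.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:schubertsum}}

Write $A=A_{\boldsymbol\lambda,\mathbf d}$. Theorem~\ref{theorem:schubertsum} is obtained by combining Theorem~\ref{theorem:pipes} with the following bijection.

\begin{theorem}
\label{theorem:bijection}
The map $\mathcal T\mapsto P_{\mathcal T}$ is a weight preserving bijection from ${\tt Prism}(\boldsymbol\lambda,\mathbf d)$ to $\bigsqcup_{w\in{\tt MinPerm}(A)}{\tt RP}(w)$. Its inverse is
\begin{equation}
\label{eqn:inverse}
P\mapsto\left(G_{P,d_1}|_{\lambda^{(1)}},\ \ldots,\ G_{P,d_k}|_{\lambda^{(k)}}\right).
\end{equation}
\end{theorem}
\begin{proof}
Let $\mathcal P$ be the set of plus diagrams with $w_P\geq A$, and let $\mathcal P_{\min}$ consist of its members with the fewest pluses. By (\ref{eqn:length}), and since each ${\tt RP}(w)$ is nonempty,
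\[\mathcal P_{\min}=\bigsqcup_{w\in{\tt MinPerm}(A)}{\tt RP}(w).\]
As $A$ is a least upper bound, $P\in\mathcal P$ if and only if $w_P\geq[\lambda^{(c)},d_c]_g$ for all $c$. By Proposition~\ref{prop:greedy}(1), this holds if and only if $P\supseteq P_{\mathcal T}$ for some prism tableau $\mathcal T$. Since ${\tt wt}(\mathcal T)$ has degree $|P_{\mathcal T}|$, we conclude that $\mathcal T$ is minimal if and only if $P_{\mathcal T}\in\mathcal P_{\min}$.

Fix $P\in\mathcal P_{\min}$. A prism tableau $\mathcal T$ whose components are supported on $P$ has $P_{\mathcal T}=P$, because $P_{\mathcal T}\in\mathcal P$. We claim that such a $\mathcal T$ has an unstable triple if and only if one of its components has a raise.

If $p_c,p_e,q_f$ is an unstable triple, then changing $p_c$ to $q_c$ is a raise, since $q_f$ already puts the required plus in $P$. Conversely, suppose a raise changes $p_c$ to $q_c$ on antidiagonal $m$, giving $\mathcal T'$. Then $P_{\mathcal T'}=P=P_{\mathcal T}$, so the same values occur on antidiagonal $m$ in $\mathcal T$ and in $\mathcal T'$. In particular, $q$ occurs there in $\mathcal T$, say as $q_f$, and $p$ still occurs there in $\mathcal T'$, say as $p_e$. The label $p_e$ was not changed, so $p_c,p_e,q_f$ is an unstable triple of $\mathcal T$. This proves the claim.

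Now apply Proposition~\ref{prop:greedy}(2) to each color. Exactly one $\mathcal T$ with $P_{\mathcal T}=P$ has no unstable triple, and it is given by (\ref{eqn:inverse}).
\end{proof}

\begin{example}
As in \cite[Section~2.3]{W}, take $\boldsymbol\lambda=((3),(2,1),(1,1))$, $\mathbf d=(1,2,3)$, and $n=4$. Every $P_{\mathcal T}$ contains $(1,1),(1,2),(1,3),(2,1)$ and at least one of $(2,2)$ and $(3,1)$. Let $P$ be the diagram with five pluses which uses $(3,1)$. We list the words it produces, along with the particles for $d=2$.
\[\begin{array}{c|cccccc}
\text{plus read}&&(3,1)&(2,1)&(1,1)&(1,2)&(1,3)\\ \hline
\text{word}&1234&1243&1423&4123&4213&4231\\
\text{particles}&{\bullet}{\bullet}{\circ}{\circ}&{\bullet}{\bullet}{\circ}{\circ}&{\bullet}{\circ}{\bullet}{\circ}&{\circ}{\bullet}{\bullet}{\circ}&{\circ}{\bullet}{\bullet}{\circ}&{\circ}{\bullet}{\circ}{\bullet}
\end{array}\]
So $w_P=4231$. The positive entries of the jump tables are
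\ytableausetup{boxsize=1.1em, aligntableaux=center}
\[G_{P,1}=\begin{ytableau}1&1&1\end{ytableau}\hspace{3em}
G_{P,2}=\begin{ytableau}1\\2&1\end{ytableau}\hspace{3em}
G_{P,3}=\begin{ytableau}1\\2\\3\end{ytableau}\ .\]
Restricting to $\lambda^{(3)}$ removes the top box of $G_{P,3}$, and we obtain the element of ${\tt Prism}(\boldsymbol\lambda,\mathbf d)$ with weight $x_1^3x_2x_3$. The diagram which uses $(2,2)$ instead has permutation $4312$. Thus $\mathfrak A_{\boldsymbol\lambda,\mathbf d}=x_1^3x_2x_3+x_1^3x_2^2=\mathfrak S_{4231}+\mathfrak S_{4312}$. \qed
\end{example}

\section{Multidegrees of ASM varieties}

\subsection{Multidegrees}

Grade the coordinate ring of $\Bbbk^{n\times n}$ by giving the coordinates in row $i$ the weight $x_i$. As in \cite{W}, the multidegree of a torus stable closed subset is that of its reduced coordinate ring. Multidegrees are {\bf additive}: $\mathcal C(X;\mathbf x)$ is the sum of the multidegrees of the irreducible components of $X$ of largest dimension \cite[Chapter~8]{MS}. We also need the following results of W.~Fulton and of A.~Knutson--E.~Miller.

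\begin{theorem}[{\cite[Proposition~3.3]{Fulton}, \cite[Theorem~A]{KM05}}]
\label{theorem:matrixschubert}
For $w\in\mathcal S_n$, the matrix Schubert variety $X_w$ is irreducible of codimension $\ell(w)$, and $\mathcal C(X_w;\mathbf x)=\mathfrak S_w$.
\end{theorem}

\subsection{Proof of Theorem~\ref{theorem:main}}

The next statement is contained in \cite[Proposition~5.4]{W}. We prove it by naming the permutation. The construction is a rank function version of the parabolic map of \cite{BFL}, but no result from there is used.

\begin{lemma}
\label{lemma:union}
If $A\in{\sf ASM}(n)$, then $X_A$ is the union of the $X_w$ with $w\in\mathcal S_n$ and $w\geq A$.
\end{lemma}
\begin{proof}
Each such $X_w$ lies in $X_A$ by definition. Conversely, take $M\in X_A$. For $0\leq i,j\leq n$, put
\[\rho(i,j)={\rm rank}(M_{[i],[j]})\quad\text{and}\quad\sigma(i,j)=\max\{\rho(i,j),\ i+j-n\}.\]
The initial partial sums in each row of $A$ are at most $1$, so $r_A(i,j)\geq r_A(n,j)-(n-i)=i+j-n$. Hence $\rho\leq\sigma\leq r_A$, and it suffices to show that $\sigma=r_w$ for some $w\in\mathcal S_n$.

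Fix $i\in[n]$. The difference $\sigma(i,j)-\sigma(i-1,j)$ is $0$ or $1$. It is $1$ exactly when
\[\rho(i,j)>\rho(i-1,j)\quad\text{or}\quad\rho(i,j)<i+j-n.\]
Each condition persists as $j$ increases. For the first, a row which is independent of the rows above it stays independent when a column is added. For the second, a new column increases the rank by at most $1$. The difference is $0$ at $j=0$ and $1$ at $j=n$. So there is some $w(i)\in[n]$ such that the difference is $1$ precisely for $j\geq w(i)$.

Summing over the rows gives $\sigma(i,j)=|\{a\leq i:w(a)\leq j\}|$. Since $\sigma(n,j)=j$ for all $j$, the map $w$ is a permutation, and $\sigma=r_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $A=A_{\boldsymbol\lambda,\mathbf d}$. The varieties $X_w$ are pairwise distinct, because the matrix of $v$ lies in $X_w$ if and only if $v\geq w$. By Lemma~\ref{lemma:union} and Theorem~\ref{theorem:matrixschubert}, the components of $X_A$ of largest dimension are the $X_w$ with $w\in{\tt MinPerm}(A)$. Additivity, Theorem~\ref{theorem:matrixschubert}, and Theorem~\ref{theorem:schubertsum} now give
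\[\mathcal C(X_A;\mathbf x)=\sum_{w\in{\tt MinPerm}(A)}\mathfrak S_w=\mathfrak A_{\boldsymbol\lambda,\mathbf d}.\qedhere\]
\end{proof}

\end{document}
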